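# Critical window and exact exponents for bootstrap percolation on the stochastic block model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $r$-neighbour bootstrap percolation on the stochastic block model with diverging degrees and any number of communities, up to one per node. Under a condition on the density of cuts, we prove that the probability of percolation is $\Phi(z+o(1+|z|))$. Here $\Phi$ is the standard normal distribution function, and $z^2/2$ is the least entropy cost of reversing the prediction of a mean-field system. This one formula gives the Gaussian law in the critical window, the moderate deviations, and the exact exponents in the sub-critical and super-critical regimes. We also find the exact large deviation exponents of the final number of active nodes.

## 1. Introduction

In bootstrap percolation some nodes of a graph, the seeds, are active at the start. Any other node becomes permanently active once $r\ge2$ of its neighbours are active. The model goes back to Chalupa, Leath and Reich [2], and the basic question is how many nodes are eventually activated.

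On the Erdős–Rényi graph the answer is known in detail. Janson, Łuczak, Turova and Vallier [8] found the critical number of seeds and proved that the transition has a Gaussian profile. Kang and Makai [9] gave exponential bounds near the threshold. Large deviations were obtained by Angel and Kolesnik [1] below the threshold, and by Torrisi, Garetto and Leonardi [17] above it. Recently Rodionov [11] obtained Gaussian windows for random activation thresholds on Erdős–Rényi and nearly regular graphs.

Less is known when the edge probabilities vary. Thresholds on Chung–Lu graphs are studied in [6], and a law of large numbers for general kernels is proved in [3]. The closest work to ours is that of Torrisi, Garetto and Leonardi on the stochastic block model (SBM), with two communities in [15] and a fixed number of them in [16]. They identify a sub-critical and a super-critical regime. In each, they bound the probability of an atypical outcome by $O(e^{-cg})$, where $g$ is the order of the critical number of seeds. The constant $c$ is not determined, and the critical regime is left open.

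In this paper we settle the critical regime, determine the exact exponents, and cover all intermediate scales. We also remove the block structure. The matrix of edge probabilities may be arbitrary, subject to a lower bound on the density of cuts, and it need not converge in any sense. To our knowledge, the window and the exponents are new already for two communities.

The proofs in [15, 16] explore the communities along a deterministic curve, which has one coordinate per community. We use instead one independent threshold per node, in the manner of Sellke [13] and Scalia-Tomba [12]. Our estimates are averages over the nodes, so they do not depend on the number of communities.

The results have two limitations. Outside the window we obtain logarithmic asymptotics and no prefactors, and the exponent for upward deviations is left as a variational problem. Also, our assumptions exclude heavy-tailed degrees.

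Section 2 describes the model and Section 3 states the results. Section 4 explains the method and Section 5 contains the proofs. Ancillary results are proved in the appendices.

## 2. The stochastic block model

### 2.1 Model description

Let $(p_{uv})_{u,v\in[n]}$ be a symmetric matrix with entries in $[0,1)$, and let $p:=\max p_{uv}$. Distinct nodes $u,v$ are joined independently with probability $p_{uv}$. The diagonal entries do not affect the graph. The SBM with communities $G_1,\dots,G_k$ of sizes $n_1,\dots,n_k$ is the case $p_{uv}=q_{ij}$ for $u\in G_i$, $v\in G_j$. We allow any $k\le n$, hence any matrix.

Fix $r\ge2$ and a deterministic set $A$ of seeds. Put $U_0:=A$, and obtain $U_{j+1}$ by adding to $U_j$ every node with at least $r$ neighbours in $U_j$. The final active set is $\mathcal G:=\bigcup_jU_j$. By symmetry, this includes the case where $a_i$ seeds are drawn uniformly from each $G_i$.

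### 2.2 Model assumptions

All limits are as $n\to\infty$. We assume
$$1/n\ll p\ll n^{-1/r}\tag{2.1}$$
and set $g:=(np^r)^{-1/(r-1)}$. Then $g\to\infty$ and $(pg)^r=g/n\to0$. We also assume that, for a constant $\gamma\in(0,1]$,
$$\sum_{u\in U}\sum_{v\notin U}p_{uv}\ge\gamma p\,|U|\,(n-|U|)\quad\text{for all }U\subseteq[n],\tag{2.2}$$
$$\gamma g\le|A|\le g/\gamma.\tag{2.3}$$
We write $(C)$ for (2.1)–(2.3). Condition (2.2) holds whenever all the $p_{uv}$ are of the same order. It also holds in the setting of [16], by Proposition 3.4.

### 2.3 The case of two communities: a quick review

In [15], $k=2$, and the ratios between $n_1,n_2$ and between $q_{11},q_{22},q_{12}$ have positive finite limits. Put
$$g_i:=\Big(1-\frac1r\Big)\Big(\frac{(r-1)!}{n_iq_{ii}^r}\Big)^{\frac1{r-1}}\asymp g,\qquad\alpha_i:=\lim\frac{a_i}{g_i},\qquad\chi_{ij}:=\lim\frac{q_{ij}g_j}{q_{ii}g_i},$$
$$\mathsf f_i(x):=r^{-1}(1-r^{-1})^{r-1}\Big(\sum_j\chi_{ij}x_j\Big)^r,\qquad\mathcal D:=\Big\{x\ge0:\ \max_i\sum_j\chi_{ij}x_j\le\frac r{r-1}\Big\}.$$
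Condition **(Sub)** says that some $x\in\mathcal D$ satisfies $\alpha_i+\mathsf f_i(x)<x_i$ for both $i$. Condition **(Sup)** says that no $x\in\mathcal D$ satisfies both weak inequalities. The remaining case is **(Crit)**.

Theorems 3.2 and 3.3 of [15] state that $|\mathcal G|/g_1$ is within $\varepsilon$ of a constant under (Sub), and that $|\mathcal G|/n$ is within $\varepsilon$ of $1$ under (Sup). Both hold with probability $1-O(e^{-c(\varepsilon)g})$.

## 3. Main results

Let $\psi(\lambda):=\mathbb P(\mathrm{Poisson}(\lambda)\ge r)$, which is the Gamma$(r)$ distribution function. Put
$$H(x):=x\log x-x+1,\qquad I(y\,|\,x):=xH(y/x),$$
with $H(0)=1$, $I(0\,|\,0)=0$ and $I(y\,|\,0)=\infty$ for $y>0$.

A *tilt* is a family $b=(b_v)_{v\notin A}$ of bounded measurable functions $b_v:[0,\infty)\to[0,\infty)$. Its *cost* is
$$\mathcal C(b):=\sum_{v\notin A}\int_0^\infty H(b_v)\,d\psi.$$
This is a relative entropy when the $b_v$ are probability densities with respect to $d\psi$. The tilted mean-field system is
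$$x_v=1\quad(v\in A),\qquad x_v=\int_0^{\lambda_v}b_v\,d\psi\quad(v\notin A),\qquad\lambda_v:=\sum_up_{uv}x_u.\tag{3.1}$$
Monotone iteration gives a least non-negative solution. We write $m(b):=\sum_vx_v$ for its mass, and define
$$J^+(t):=\inf\{\mathcal C(b):m(b)>t\},\qquad J^-(t):=\inf\{\mathcal C(b):m(b)\le t\}.$$
The scale $1/p$ lies between $g$ and $n$, and serves to separate the two outcomes. Set
$$z:=\sqrt{2J^-(1/p)}-\sqrt{2J^+(1/p)}.\tag{3.2}$$
One of the two terms vanishes, because the tilt $b\equiv1$ costs nothing.

### 3.1 The phase transition

**Theorem 3.1.** *Assume $(C)$. For every $\varepsilon\in(0,1)$, the probability $P_n:=\mathbb P(|\mathcal G|>(1-\varepsilon)n)$ satisfies*
$$\Phi^{-1}(P_n)=z+o(1+|z|).\tag{3.3}$$
*Equivalently, along any subsequence:*

- *if $z$ is bounded, then $P_n=\Phi(z)+o(1)$;*
- *if $z\to-\infty$, then $\log P_n\sim-J^+(1/p)$;*
- *if $z\to+\infty$, then $\log(1-P_n)\sim-J^-(1/p)$.*

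Some connectivity assumption is necessary. For two disjoint copies of a critical Erdős–Rényi graph, $z\to0$ while $P_n\to1/4$ for small $\varepsilon$.

To evaluate $z$, let $\beta$ be the supremum of the *constant* tilts $b$ with $m(b)\le1/p$. Lemma 5.2 shows that $\beta\asymp1$ and that the supremum is attained. Let $\lambda^*$ correspond to the least solution of (3.1) at $b\equiv\beta$. By the same lemma, the system
$$\varphi_v=\beta\sum_{u\notin A}p_{uv}\psi'(\lambda^*_u)\varphi_u,\qquad v\notin A,\tag{3.4}$$
has a positive solution, unique up to scaling. Put
$$z_*:=(1-\beta)\,\frac{\sum_{v\notin A}\varphi_v\psi(\lambda_v^*)}{\big(\sum_{v\notin A}\varphi_v^2\psi(\lambda_v^*)\big)^{1/2}}.\tag{3.5}$$

**Theorem 3.2.** *Assume $(C)$.*

*(i) If $\beta\to1$, then $z=z_*+o(1+|z_*|)$ and $z_*\asymp(1-\beta)\sqrt g$.*

*(ii) If $\liminf|1-\beta|>0$, then $|z|\asymp\sqrt g$ and $z$ has the sign of $1-\beta$.*

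*(iii) For $t\ge|A|$,*
$$J^-(t)=\min\Big\{\sum_{v\notin A}I\Big(x_v\,\Big|\,\psi\Big(\sum_up_{uv}x_u\Big)\Big):\ x\ge0,\ x=1\text{ on }A,\ \sum_vx_v\le t\Big\}.$$

**Theorem 3.3.** *Assume $(C)$. If $t=O(g)$ and $t\ge(1+\varepsilon)|A|$ for some constant $\varepsilon>0$, then*
$$\log\mathbb P(|\mathcal G|>t)=-J^+(t)+o(g),\qquad\log\mathbb P(|\mathcal G|\le t)=-J^-(t)+o(g).$$
*If $\liminf\beta>1$, then $m:=m(1)\asymp g$, and for every small $\varepsilon>0$*
$$-\log\mathbb P\big(|\mathcal G|\notin(m-\varepsilon g,m+\varepsilon g]\big)\sim\min\{J^+(m+\varepsilon g),J^-(m-\varepsilon g)\}\asymp g.$$

### 3.2 Finitely many communities and the critical surface

Let $k$ be fixed. Suppose that each $n_i/n$ has a positive limit, that $(q_{ij}/p)$ converges to an irreducible matrix, and that (2.1) and (2.3) hold. For $u\in[0,\infty)^k$ put
$$\Psi^a_i(u):=(n_i-a_i)\,\psi\Big(\sum_jq_{ij}u_j\Big).$$
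The vector $\varphi$ is constant on communities, and we write $\varphi_i$ for its values.

**Proposition 3.4.** *(i) Condition (2.2) holds, and*
$$J^-(t)=\min\Big\{\sum_iI(u_i-a_i\,|\,\Psi^a_i(u)):\ u\ge a,\ \sum_iu_i\le t\Big\}.$$

*(ii) Let $a^\circ$ be a seed vector with $\beta^\circ=1+o(g^{-1/2})$. Let $\varphi^\circ$ be its vector (3.4), and let $u^\circ$ be the least solution of $u=a^\circ+\beta^\circ\Psi^{a^\circ}(u)$. If $a=a^\circ+O(\sqrt g)$, then*
$$P_n=\Phi\Bigg(\frac{\sum_i\varphi_i^\circ(a_i-a_i^\circ)}{\big(\sum_i(\varphi^\circ_i)^2(u_i^\circ-a_i^\circ)\big)^{1/2}}\Bigg)+o(1).$$

*(iii) In the setting of Section 2.3, the conditions (Sub), (Crit), (Sup) are equivalent to $\lim\beta>1$, $\lim\beta=1$, $\lim\beta<1$, respectively. Under (Sup),*
$$-\log(1-P_n)\sim\min_{x\ge(\alpha_1,\alpha_2)}\ \sum_{i=1}^2g_i\,I(x_i-\alpha_i\,|\,\mathsf f_i(x)).$$

Thus Theorems 3.1–3.3 contain the two main theorems of [15], with the optimal exponents, and they also cover (Crit). The proof of (ii) shows that one seed changes $\beta$ by $O(1/g)$. Vectors $a^\circ$ therefore exist all along the critical surface.

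## 4. Overview of the methodology

### 4.1 The threshold construction

We first rescale. Put $W:=[n]\setminus A$ and $\alpha:=|A|/g$. For a function $y$ on $W$, let $\langle y\rangle:=n^{-1}\sum_{v\in W}y(v)$ and $\|y\|_q:=\langle|y|^q\rangle^{1/q}$. Define
$$Ky(v):=\frac1{np}\sum_{u\in W}p_{uv}y(u),\qquad h_0(v):=\frac1{pg}\sum_{u\in A}p_{uv},\qquad F(t):=\psi(pgt),\qquad f:=\frac ngF.$$
The operator $K$ is symmetric, and $f'(t)=t^{r-1}e^{-pgt}/(r-1)!$. In particular, $f$ is convex on $[0,1/(pg)]$.

We regard $b_v$ as a function of $t=\lambda/(pg)$. Set $Y_v(t):=\int_0^tb_v\,df$, with $Y_v(t):=0$ for $t<0$, and write $Y(h)$ for the function $v\mapsto Y_v(h(v))$. With $y=(n/g)x$, system (3.1) becomes
$$y=Y(h_0+Ky),\qquad m(b)=g(\alpha+\langle y\rangle),\qquad\mathcal C(b)=g\Big\langle\int H(b)\,df\Big\rangle.\tag{4.1}$$
Any *supersolution*, that is, any $y\ge Y(h_0+Ky)$, dominates the least solution.

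For $U\supseteq A$ put $y_U:=(n/g)\mathbf 1_{U\setminus A}$ and $h_U:=h_0+Ky_U$. Let $\pi_v(U)$ be the probability that independent Bernoulli variables with means $p_{uv}$, $u\in U$, sum to at least $r$. Define $\hat h_U(v)\ge0$ by $F(\hat h_U(v))=\pi_v(U)$. Finally, let $(\theta_v)_{v\in W}$ be independent with distribution function $F$.

**Proposition 4.1.** *(i) The sequence $(U_j)$ has the same law as the one defined by $U_0=A$ and*
$$U_{j+1}=A\cup\{v\in W:\theta_v\le\hat h_{U_j}(v)\}.$$
*(ii) We have $\hat h_U\ge h_U-2r/g$ for all $U$, and $\hat h_U\le h_U+2r/g$ if $|U|\le1/p$.*

Part (i) is an instance of the equivalence between cascade and threshold models of Kempe, Kleinberg and Tardos [10]. The proof is in Appendix A. From now on we use this construction, and $\mathbb P$ denotes the law of $\theta$.

### 4.2 High level description of the proofs

Final sizes between a large multiple of $g$ and $(1-\varepsilon)n$ are too unlikely to matter. It therefore suffices to follow the process up to size $Lg$, for a large constant $L$.

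For large deviations we use the entropy method; see Dupuis and Ellis [4]. Conditioning on a rare event changes the activation rates. We show that the new rates define a tilt whose mean-field system the process follows. For a single community, optimal trajectories were computed in [1]; see also [5] for Granovetter's threshold model.

Near criticality we pair the dynamics with the vector $\varphi$, which cancels the linear terms. Convexity then shows that the outcome is decided by the sign of one sum of independent variables. The same lemma, applied to a tilt in place of the random thresholds, identifies $z$. The martingale used in this part is that of [8, Lemma 7.2].

## 5. Proofs

### 5.1 Preliminaries

Throughout, $(C)$ holds and $n$ is large. The positive constants $c,C$ depend only on $r$, $\gamma$ and constants already fixed. We write $L':=L+1$.

Condition (2.2) applied to singletons gives
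$$\|Ky\|_\infty\le\|y\|_1,\qquad\gamma/2\le K1\le1.\tag{5.1}$$
If $y\ge0$, $h=h_0+Ky$ and $s=\alpha+\langle y\rangle$, then
$$h\le s,\qquad\langle h\rangle\ge\gamma s/2,\qquad\langle f(h)\rangle\ge cs^r\quad\text{if }s\le1/(pg).\tag{5.2}$$
The last bound uses Jensen's inequality and $f(t)\ge t^r/(e\,r!)$ on $[0,1/(pg)]$.

The inequalities of Jensen and Young give, for $t\ge0$ and $\vartheta\in\mathbb R$,
$$\int_0^tH(b_v)\,df\ \ge\ I(Y_v(t)\,|\,f(t))\ \ge\ \vartheta Y_v(t)-(e^\vartheta-1)f(t).\tag{5.3}$$
Taking $\vartheta$ large, we see that, uniformly over tilts with $\mathcal C(b)=O(g)$,
$$\langle Y(L')\rangle=O(1),\qquad\langle\mathbf 1_BY(L')\rangle=o(1)\quad\text{if }|B|=o(n).\tag{5.4}$$
Since $H(x)\ge(x-1)^2/(2\max\{x,1\})$, we have $|x-1|\le\sqrt{2H(x)}+2H(x)$. By Cauchy–Schwarz, for $h,h'\ge0$,
$$\|(Y-f)(h)-(Y-f)(h')\|_1\le\big(2\|f(h)-f(h')\|_1\,\mathcal C(b)/g\big)^{1/2}+2\,\mathcal C(b)/g.\tag{5.5}$$

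The next four lemmas are proved in Appendix A.

**Lemma 5.1.** *(i) There is $i_0=i_0(\gamma)$ with the following property. If $B\subseteq W$, $|B|\le\gamma^2n/20$ and $\tilde Ky:=K(\mathbf 1_{W\setminus B}\,y)$, then for all $y\ge0$*
$$\sum_{i=1}^{i_0}\tilde K^iy\ge c\,\langle\mathbf 1_{W\setminus B}\,y\rangle\quad\text{on }W.$$
*(ii) For each $b_0>0$ there is $c_0>0$ with the following property. If $0\le\delta\le c_0$, $h=h_0+Ky$ and $y\ge b_0f((h-\delta)_+)$, then $h\ge2c_0$.*

**Lemma 5.2.** *We have $\beta\asymp1$ and $m(\beta)\asymp g$. Let $y_*=\beta f(h_*)$, with $h_*=h_0+Ky_*$, be the least solution of (4.1) at $b\equiv\beta$. Then $c\le h_*\le C$. There is a unique $\varphi>0$ with $\langle\varphi\rangle=1$ and $\varphi=\beta K(f'(h_*)\varphi)$, and it satisfies $c\le\varphi\le C$.*

This is the vector in (3.4). By the symmetry of $K$, for every $y$,
$$\langle\varphi y\rangle=\beta\langle\varphi f'(h_*)Ky\rangle.\tag{5.6}$$

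**Lemma 5.3.** *(i) $J^\pm(t)\le Cg$ for $|A|\le t\le1/p$. For each $M$ there is $L$ such that no tilt with $\mathcal C(b)\le Mg$ has $Lg<m(b)\le1/p$. Hence $J^\pm(1/p)=J^\pm(Lg)$ for every large constant $L$.*

*(ii) For every large constant $L$ and every $\varepsilon\in(0,1)$, $\ \mathbb P(Lg<|\mathcal G|\le(1-\varepsilon)n)\le2e^{-Lg}$.*

**Lemma 5.4.** *Let $\mathcal C(b)=o(g)$. If $\liminf\beta>1$, then $m(b)=m(1)+o(g)$. If $\limsup\beta<1$, then $m(b)>1/p$.*

### 5.2 Proof of Theorem 3.3

Put $\tau:=t/g$ and fix $L\ge\tau$. For $\delta\in\mathbb R$ let $s_\delta(b):=\alpha+\langle y\rangle$, where $y$ is the least solution of $y=Y(h_0+Ky+\delta)$. This quantity is non-decreasing in $\delta$, and $m(b)=gs_0(b)$.

**Step 1: a small shift of the field costs little.**

**Lemma 5.5.** *Fix $M$ and $\varepsilon>0$, and suppose $(1+\varepsilon)\alpha\le\tau\le L$. There are constants $\delta,\Lambda>0$ with the following property. For every tilt $b$ with $\mathcal C(b)\le Mg$, each implication below holds for some tilt $b'\le\Lambda+1$ with $\mathcal C(b')\le\mathcal C(b)+\varepsilon g$:*

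*(i) $s_\delta(b)\ge\tau-\delta$ implies $s_{-\delta}(b')>\tau+\delta$;*

*(ii) $s_{-\delta}(b)\le\tau+\delta$ implies $s_\delta(b')<\tau-\delta$.*

*Proof.* We choose a small $\rho>0$, then a large $\Lambda$, then a small $\delta$. We write $Y'$ for the function $Y$ of the tilt $b'$.

(i) Take $c_0$ from Lemma 5.1(ii) with $b_0=1$, and put
$$b':=\min\{\max\{b,1\},\Lambda\}+\rho\mathbf 1_{[0,c_0]}.$$
For $x\ge1$ we have $H(x+\rho)\le H(x)+\rho(H(x)+2)$. Hence $\mathcal C(b')\le\mathcal C(b)+C\rho g$.

The truncation loses $q(v):=\int(b_v-\Lambda)_+\,df$, and $\langle q\rangle\le M/(\log\Lambda-1)$. Let $y'$ be the least solution for $(b',-\delta)$, and let $h':=h_0+Ky'$. Lemma 5.1(ii) gives $h'-\delta\ge c_0$. Therefore
$$y:=Y(h'-\delta)\le y'+q-\rho f(c_0).$$
By (5.1), for $\Lambda$ large and $\delta$ small,
$$h_0+Ky+\delta\le h'-\delta\qquad\text{and}\qquad\langle y\rangle<\langle y'\rangle-2\delta.$$
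So $y$ is a supersolution for $(b,\delta)$, and $s_\delta(b)<s_{-\delta}(b')-2\delta$.

(ii) Let $y$ be the least solution for $(b,-\delta)$, and let $h:=h_0+Ky\le L'$. Define $b'_v$ to be $(1-\rho)\min\{b_v,1\}$ up to $(h(v)-\delta)_+$, then $0$ up to $h(v)+\delta$, and $1$ beyond. By convexity $H((1-\rho)x)\le H(x)+\rho$, so $\mathcal C(b')\le\mathcal C(b)+C(\rho+\delta)g$.

Since $Y'(h+\delta)\le(1-\rho)y$, the function $(1-\rho)y$ is a supersolution for $(b',\delta)$. Thus
$$s_\delta(b')\le\alpha+(1-\rho)(\tau+\delta-\alpha)\le\tau+\delta-\rho\varepsilon\gamma<\tau-\delta.\qquad\square$$

**Step 2: the process under a change of measure.**

Let $D(\cdot\|\cdot)$ denote relative entropy. For a tilt $b$ bounded by a constant, let $Q_b$ be the product law under which $\theta_v$ has density $b_v$ with respect to $dF$ on $[0,L']$, and a constant density beyond $L'$. That constant is $1+O(g/n)$, so
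$$D(Q_b\|\mathbb P)\le\mathcal C(b)+O(g^2/n)=\mathcal C(b)+o(g).$$

**Lemma 5.6.** *Fix $M$ and $\delta>0$, and let $Q$ be a law of $\theta$ with $D(Q\|\mathbb P)\le Mg$. There is a random tilt $b$ with $\mathbb E_Q\,\mathcal C(b)\le D(Q\|\mathbb P)$ such that, with $Q$-probability $1-o(1)$, either $\mathcal C(b)>2Mg$ or*
$$|\mathcal G|>t\ \Rightarrow\ s_\delta(b)\ge\tau-\delta,\qquad\qquad|\mathcal G|\le t\ \Rightarrow\ s_{-\delta}(b)\le\tau+\delta.\tag{5.7}$$
*If $Q=Q_b$, where $b$ is bounded by a constant and $\mathcal C(b)\le2Mg$, then (5.7) holds for this $b$ with $Q$-probability $1-o(1)$.*

*Proof.* Call $j$ *admissible* if $|U_j|\le Lg$. For such $j$ put $\ell_j:=\hat h_{U_j}\le L'$, and let $\ell_{-1}:=0$. For each admissible $j\le n$, and each $v\in W\setminus U_j$ in turn, test whether $\theta_v\le\ell_j(v)$.

Let $\mu_{j,v}$ and $\nu_{j,v}$ be the probabilities of success given the earlier tests, under $Q$ and $\mathbb P$ respectively. Both are $0$ if the test is not made. For a test that is made,
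$$\nu_{j,v}=\frac{F(\ell_j(v))-F(\ell_{j-1}(v))}{1-F(\ell_{j-1}(v))},\qquad\text{so}\qquad\sum\nu_{j,v}\le Cg.$$
The relative entropy of two Bernoulli laws is $I(\mu|\nu)+I(1-\mu|1-\nu)\ge I(\mu|\nu)$. The chain rule therefore gives
$$\mathbb E_Q\sum I(\mu_{j,v}|\nu_{j,v})\le D(Q\|\mathbb P).$$
Since $\mu\le I(\mu|\nu)+(e-1)\nu$, we also have $\mathbb E_Q\sum\mu_{j,v}\le Cg$.

For each test made, put $b_v:=\mu_{j,v}/\nu_{j,v}$ on $(\ell_{j-1}(v),\ell_j(v)]$. Put $b_v:=1$ elsewhere. Then $\mathcal C(b)\le\sum I(\mu_{j,v}|\nu_{j,v})$. Both for this tilt, and for the given tilt when $Q=Q_b$, every test satisfies
$$\frac ng\,\mu_{j,v}=(1+O(g/n))\big(Y_v(\ell_j(v))-Y_v(\ell_{j-1}(v))\big).$$
Let $\hat y_j(v):=(n/g)\sum_{i\le j}\mu_{i,v}$. It equals $(1+o(1))Y_v(\ell_j(v))$ for $v\notin U_j$, and it is always at most $2Y_v(L')$. If $\mathcal C(b)\le2Mg$, then (5.4) gives $\|\hat y_j-Y(\ell_j)\|_1=o(1)$, uniformly over admissible $j$.

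Put $N_j:=y_{U_{j+1}}-\hat y_j$. Both $\langle N_j\rangle$ and $KN_j(v)$ are values of $Q$-martingales indexed by the tests. Their second moments are at most $g^{-2}\mathbb E_Q\sum\mu_{j,v}\le C/g$. By the inequalities of Doob and Markov, with $Q$-probability $1-o(1)$ we have $\max_j|\langle N_j\rangle|\le g^{-1/4}$, and the set
$$B:=\{v:\max_j|KN_j(v)|>g^{-1/4}\}$$
has at most $ng^{-1/4}$ elements. On this event, if $\mathcal C(b)\le2Mg$, then uniformly over admissible $j$
$$|U_{j+1}|/g=\alpha+\langle Y(\ell_j)\rangle+o(1),\qquad h_{U_{j+1}}=h_0+KY(\ell_j)+o(1)\quad\text{off }B.\tag{5.8}$$

For the first implication, let $\bar y$ be the least solution for $(b,\delta)$, and let $\bar h:=h_0+K\bar y+\delta$. We claim that $\ell_j\le\bar h$ off $B$ for every admissible $j$. This is clear for $j=0$. If it holds for $j$, then $Y(\ell_j)\le\bar y+\mathbf 1_BY(L')$. By (5.4) and (5.8),
$$|U_{j+1}|/g\le s_\delta(b)+o(1),\qquad h_{U_{j+1}}\le\bar h-\delta+o(1)\quad\text{off }B.$$
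These errors do not depend on $j$, so the induction continues. If $|\mathcal G|>t$, then $|U_{j+1}|>t$ for some admissible $j$, and the implication follows.

For the second implication, let $|\mathcal G|\le t$ and take $j$ with $U_j=U_{j+1}=\mathcal G$. Put $y:=Y(\ell_j)+\mathbf 1_BY(L')$. By (5.4) and (5.8), $\alpha+\langle y\rangle\le\tau+o(1)$. Also $h_0+Ky-\delta$ is at most $\ell_j$ off $B$, and at most $L'$ everywhere. So $y$ is a supersolution for $(b,-\delta)$. $\square$

**Step 3: conclusion.**

Let $\mathcal E:=\{|\mathcal G|>t\}$, and let $\varepsilon>0$ be small. Recall that $J^+(t)\le Cg$.

Choose $b$ with $m(b)>t$ and $\mathcal C(b)\le J^+(t)+\varepsilon g$, and take $b'$ from Lemma 5.5(i). The second implication in (5.7) shows that $Q_{b'}(\mathcal E)\to1$. The entropy inequality
$$Q(\mathcal E)\log\frac1{\mathbb P(\mathcal E)}\le D(Q\|\mathbb P)+\log2$$
then gives $-\log\mathbb P(\mathcal E)\le J^+(t)+2\varepsilon g+o(g)$.

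Conversely, let $Q:=\mathbb P(\cdot\,|\,\mathcal E)$. Then $D(Q\|\mathbb P)=-\log\mathbb P(\mathcal E)=O(g)$. By Markov's inequality, the random tilt of Lemma 5.6 satisfies $\mathcal C(b)\le D(Q\|\mathbb P)+\varepsilon g$ with $Q$-probability bounded away from $0$. So some realization satisfies both this bound and $s_\delta(b)\ge\tau-\delta$. Lemma 5.5(i) yields $b'$ with $m(b')>t$. Hence $J^+(t)\le-\log\mathbb P(\mathcal E)+2\varepsilon g$.

The event $\{|\mathcal G|\le t\}$ is treated in the same way, using Lemma 5.5(ii) and exchanging the two implications in (5.7).

Finally, let $\liminf\beta>1$. Lemma 5.2 and (5.2) give $|A|+cg\le m(1)\le Cg$. The last assertion of the theorem now follows from Lemma 5.4. $\square$

### 5.3 The near-critical regime

In this subsection $\beta\to1$, and $L$ is a large constant. Put
$$\eta:=|1-\beta|+g^{-1/2},\qquad\Delta:=(1-\beta)\langle\varphi f(h_*)\rangle,\qquad\sigma^2:=\langle\varphi^2f(h_*)\rangle.$$
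Then $z_*=\sqrt g\,\Delta/\sigma$. Lemma 5.2 gives $z_*\asymp(1-\beta)\sqrt g$ and $\eta\sqrt g\asymp1+|z_*|$.

**Step 1: a deterministic criterion.**

Consider functions $0=y_0\le y_1\le\cdots$ on $W$, and call $j$ *admissible* if $\alpha+\langle y_j\rangle\le L$. Suppose that for each admissible $j$ there are functions $\ell_j\ge0$, $\omega_j$ and $N_j$ with
$$\|\ell_j-h_0-Ky_j\|_\infty\le2r/g,\qquad y_{j+1}=f(h_*)+\omega_j\big(f(\ell_j)-f(h_*)\big)+N_j.\tag{5.9}$$
Suppose also that, for a constant $M$ and all admissible $j$:

- **(H1)** $\omega_j=0$ on a set $B_j$ with $|B_j|\le Mg$, and $|\omega_j-1|\le Mg/n$ off $B_j$.
- **(H2)** $|KN_j|\le\zeta$ and $|K(\varphi f'(h_*)(\omega_j-1))|\le(g/n)\zeta$, for a single function $\zeta$ with $\|\zeta\|_2\le M\eta$.

Define
$$\xi_j:=(1-\beta)f(h_*)+\omega_j\big(f(\ell_j)-f(h_*)\big),\qquad\xi_{-1}:=-y_*,$$
$$w_j:=\ell_j-h_*,\qquad\bar w_j:=K\xi_{j-1}.$$
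Let $T$ be the first index with $\max_v\bar w_T(v)\ge0$.

**Lemma 5.7.** *There is a sequence $\varepsilon_n\to0$, depending only on $M$, $L$ and the model, such that:*

*(a) If $j$ is admissible and $\langle\varphi(y_{j+1}-y_j)\rangle\le\eta^2$, then $\|w_j\|_1\le\varepsilon_n$ and $\Delta+\langle\varphi N_j\rangle\le\varepsilon_n\eta$.*

*(b) If some index is not admissible, then $T$ exists and is admissible, $\|w_T\|_1\le\varepsilon_n$, and $\Delta+\langle\varphi N_T\rangle\ge-\varepsilon_n\eta$.*

*Proof.* Replace $\zeta$ by $\zeta+2r/g$, and put $N_{-1}:=0$. Since $y_{j+1}-y_*=\xi_j+N_j$, we have
$$h_0+Ky_j-h_*=\bar w_j+KN_{j-1},\qquad|w_j-\bar w_j|\le\zeta.\tag{5.10}$$
The first relation also holds at the first non-admissible index.

Put $R_j:=f(\ell_j)-f(h_*)-f'(h_*)w_j$. Since $h_*\ge c$ and $\ell_j\le L'$, we have $cw_j^2\le R_j\le Cw_j^2$. By (5.6), $\langle\varphi(y_j-y_*)\rangle=\beta\langle\varphi f'(h_*)w_j\rangle+O(1/g)$. Hence
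$$\langle\varphi(y_{j+1}-y_j)\rangle=\Delta+\langle\varphi N_j\rangle+\langle\varphi\omega_jR_j\rangle+\langle\varphi f'(h_*)(\omega_j-\beta)w_j\rangle+O(1/g).$$

In the last bracket, write $\omega_j-\beta=(1-\beta)+(\omega_j-1)$. The first part contributes $O(\eta\|w_j\|_1)$. By (5.10), the second contributes
$$\big\langle\xi_{j-1}\,K(\varphi f'(h_*)(\omega_j-1))\big\rangle+O(\|\omega_j-1\|_2\|\zeta\|_2).$$
This is $o(\eta)$ by (H1) and (H2), because $|\xi_{j-1}|\le C$. Therefore
$$\langle\varphi(y_{j+1}-y_j)\rangle=\Delta+\langle\varphi N_j\rangle+\langle\varphi\omega_jR_j\rangle+O(\eta\|w_j\|_1)+o(\eta).\tag{5.11}$$

(a) By (5.6) and (H2), $\langle\varphi N_j\rangle=O(\eta)$. So (5.11) gives $\langle\omega_jw_j^2\rangle=O(\eta)$. By (H1) and the boundedness of $w_j$, we get $\|w_j\|_2=o(1)$. Inserting this in (5.11) and dropping the non-negative term $\langle\varphi\omega_jR_j\rangle$ proves (a).

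(b) If $\bar w_j\le1$ everywhere, then (5.2) and (5.10) give
$$\tfrac\gamma2(\alpha+\langle y_j\rangle)\le\langle h_*\rangle+2,$$
so $j$ is admissible, $L$ being large. Hence $T$ exists and $T-1$ is admissible. Note that $T\ge1$, since $\bar w_0<0$.

Put $j:=T-1$ and $d:=\max\{-w_j,0\}$. Since $\bar w_j<0$, we have $w_j\le\zeta$. As $f$ is convex and $f(0)=0$,
$$f(\ell_j)-f(h_*)\le-cd+C\zeta,\qquad|f(\ell_j)-f(h_*)|\le C(d+\zeta).$$
Let $\tilde K$ be the operator of Lemma 5.1 with $B=B_j$. By (5.1),
$$\bar w_T\le-c\tilde Kd+C\eta.$$
At a node $v$ with $\bar w_T(v)\ge0$, this gives $\tilde Kd(v)\le C\eta$.

Next, $y_j\le y_T$ implies $-d\le w_j\le\bar w_T+\zeta$. Therefore $c\tilde Kd\le d+\zeta+C\eta$ everywhere. Applying $\tilde K^i$ and using (5.1), we get
$$c\tilde K^{i+1}d\le\tilde K^id+C\eta,\qquad i\ge1.$$
By induction $\sum_{i=1}^{i_0}\tilde K^id(v)\le C\eta$. Lemma 5.1(i) now gives $\langle\mathbf 1_{W\setminus B_j}d\rangle\le C\eta$.

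Since $\omega_j$ vanishes on $B_j$, it follows that $\|\xi_j\|_1\le C\eta$ and $\|\bar w_T\|_\infty\le C\eta$. So $T$ is admissible and $\|w_T\|_2\le C\eta$. Apply (5.11) at $T$. Its left side is non-negative, and $\langle\varphi\omega_TR_T\rangle=O(\eta^2)$. This proves (b). $\square$

**Step 2: application to the random process.**

For $t\ge0$ put $\omega^v(t):=\mathbf 1\{\theta_v>t\}/(1-F(t))$. Take
$$y_j:=y_{U_j},\qquad\ell_j:=\hat h_{U_j},\qquad\omega_j(v):=\omega^v(\ell_j(v)),\qquad N_j:=\frac ng(1-F(h_*))(1-\omega_j).$$
Then (5.9) holds, by Proposition 4.1 and the identity $\mathbf 1\{\theta_v\le t\}=1-\omega^v(t)(1-F(t))$.

Let $\Omega$ be the event that at most $C_1g$ nodes have $\theta_v\le L'$. By Chernoff's bound, $\mathbb P(\Omega)\ge1-e^{-g}$ for a suitable $C_1$. On $\Omega$, (H1) holds for $M$ large.

To check (H2), give each node a *level*, initially $0$. For each admissible $j\le n$, raise the levels one at a time to $\ell_j(v)$, observing whether $\theta_v$ has been passed. When a level moves from $t$ to $t'$, the increment of $\omega^v$ is centred given the past. It is bounded by $2$, and its conditional variance is at most $C(F(t')-F(t))$.

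Hence, for a deterministic function $\chi$ bounded by a constant, the sum
$$Z^\chi:=g^{-1}\sum_{v\in W}\chi(v)(1-\omega^v),$$
evaluated at the current levels, is a martingale. Its increments and its total conditional variance are $O(1/g)$. On $\Omega$ it is bounded by a constant. Freedman's inequality (Appendix C) gives
$$\mathbb P(\Omega,\ \max|Z^\chi|\ge s)\le2e^{-cgs^2}\quad\text{for all }s>0.$$

For each $v$, both $KN_j(v)$ and $(n/g)K(\varphi f'(h_*)(\omega_j-1))(v)$ are values of such martingales. Let $\zeta(v)$ be the larger of their two absolute maxima. Then $\mathbb E[\mathbf 1_\Omega e^{cg\zeta(v)^2}]\le C$. By Jensen's inequality for the average over $v$, also $\mathbb E[\mathbf 1_\Omega e^{cg\|\zeta\|_2^2}]\le C$. So (H1) and (H2) fail with probability at most
$$e^{-g}+Ce^{-cM^2g\eta^2},$$
where $c$ and $C$ do not depend on $M$.

Now take $\chi:=\varphi(1-F(h_*))$. At the levels $\ell_j$, the sum $Z^\chi$ equals $\langle\varphi N_j\rangle$. At the levels $h_*$, it equals
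$$X:=\frac1g\sum_{v\in W}\varphi(v)\big(\mathbf 1\{\theta_v\le h_*(v)\}-F(h_*(v))\big).$$
Let $S$ be either $T$ or the first $j$ with $U_{j+1}=U_j$. If that index is not reached among the admissible ones, let $S$ be the last admissible $j\le n$. In each case, whether $S=j$ is known at the end of round $j$.

Refine the procedure so that a level pauses at $h_*(v)$ whenever it crosses that value. After round $S$, raise to $h_*(v)$ every level that is still below it. Then $\langle\varphi N_S\rangle-X$ is the sum of the increments of $Z^\chi$ made above $h_*$, minus the sum of those made in the final stage. This is a martingale transform, with total conditional variance at most $C\|w_S\|_1/g$. Freedman's inequality gives, for fixed $\varepsilon>0$,
$$\mathbb P\big(|\langle\varphi N_S\rangle-X|>\varepsilon\eta/2,\ \|w_S\|_1\le\varepsilon_n\big)\le2\exp\Big(-\frac{c\,\varepsilon^2g\eta^2}{\varepsilon_n+\varepsilon\eta}\Big).$$

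Recall that $1\le g\eta^2=o(g)$. Combining these bounds with Lemma 5.7, we obtain the following. For all constants $\varepsilon,M'>0$ and large $n$, with probability at least $1-e^{-M'g\eta^2}$,
$$\Delta+X>\varepsilon\eta\ \Rightarrow\ |\mathcal G|>Lg,\qquad\qquad\Delta+X<-\varepsilon\eta\ \Rightarrow\ |\mathcal G|\le Lg.\tag{5.12}$$

The variable $\sqrt gX/\sigma$ is a sum of independent centred terms of size $O(g^{-1/2})$, and its variance tends to $1$. If $z_*$ is bounded, then (5.12), Lemma 5.3(ii) and the central limit theorem give $P_n=\Phi(z_*)+o(1)$.

If $|z_*|\to\infty$, then $|z_*|=o(\sqrt g)$ and $g\eta^2\asymp z_*^2$. We apply Kolmogorov's bounds (Appendix C), with $M'$ large and $\varepsilon$ small. They give $\log P_n\sim-z_*^2/2$ if $z_*\to-\infty$, and $\log(1-P_n)\sim-z_*^2/2$ if $z_*\to+\infty$.

Since $\log\Phi(-x)\sim-x^2/2$ as $x\to\infty$, passing to subsequences shows that in all cases
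$$\Phi^{-1}(P_n)=z_*+o(1+|z_*|).\tag{5.13}$$

**Step 3: application to tilts.**

Let $\mathcal C(b)=O(g\eta^2)$. Take
$$\ell_j:=h_0+Ky_j,\qquad y_{j+1}:=Y(\ell_j),\qquad\omega_j:=1,\qquad N_j:=(Y-f)(\ell_j).$$
The $y_j$ increase to the least solution of (4.1). By (5.5), $\|N_j\|_1=O(\eta)$, so (H1) and (H2) hold.

Put $X(b):=\langle\varphi\,(Y-f)(h_*)\rangle=O(\eta)$. By (5.5) again, $\langle\varphi N_j\rangle=X(b)+o(\eta)$ whenever $\|w_j\|_1\le\varepsilon_n$. Lemma 5.7 yields
$$m(b)\le Lg\ \Rightarrow\ \Delta+X(b)\le o(\eta),\qquad\qquad m(b)>Lg\ \Rightarrow\ \Delta+X(b)\ge-o(\eta).\tag{5.14}$$

Apply (5.3) with $t=h_*(v)$ and $\vartheta=\varphi(v)X(b)/\sigma^2$, and average over $v$. This gives
$$\mathcal C(b)\ge(1-o(1))\,\frac{gX(b)^2}{2\sigma^2}.$$
Conversely, for $s=O(\eta)$, the tilt $b_v=1+s\varphi(v)\mathbf 1_{[0,h_*(v)]}$ has $X(b)=s\sigma^2$ and cost $(1+o(1))gs^2\sigma^2/2$.

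Suppose that $\beta<1$, so that $z=\sqrt{2J^-(Lg)}$ by Lemma 5.3(i). With $s=-(\Delta+\varepsilon\eta)/\sigma^2$, (5.14) gives $m(b)\le Lg$. Hence $z\le z_*+C\varepsilon\eta\sqrt g$. On the other hand, every tilt of cost $O(g\eta^2)$ with $m(b)\le Lg$ has $X(b)\le-\Delta+o(\eta)$. Hence $z\ge z_*-o(\eta\sqrt g)$.

If $\beta\ge1$, the same argument applies to $z=-\sqrt{2J^+(Lg)}$, with $s=(-\Delta+\varepsilon\eta)/\sigma^2$. Thus
$$z=z_*+o(1+|z_*|).\tag{5.15}$$

### 5.4 Proof of Theorems 3.1 and 3.2

Part (i) of Theorem 3.2 was proved in Section 5.3. Part (ii) follows from Lemmas 5.3(i) and 5.4.

For part (iii), the first inequality in (5.3) shows that the cost of a tilt is at least the stated sum, evaluated at its least solution. Conversely, take $x$ for which the sum is finite. Put $b_v:=x_v/\psi(\lambda_v)$ on $[0,\lambda_v]$ if $\lambda_v>0$, and $b_v:=1$ elsewhere. Then $x$ solves (3.1), so $m(b)\le t$, and $\mathcal C(b)$ equals the sum. The minimum is attained by lower semicontinuity.

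To prove Theorem 3.1, we may pass to a subsequence along which $\beta$ converges. If $\beta\to1$, then (3.3) follows from (5.13) and (5.15).

Otherwise $z^2\asymp g$. Choose a large constant $L$ with $Lg\ge z^2$, and apply Theorem 3.3 with $t=Lg$. By Lemma 5.3, we obtain $\log P_n=-z^2/2+o(g)$ if $z<0$, and $\log(1-P_n)=-z^2/2+o(g)$ if $z>0$. This is (3.3). $\square$

## Appendix A. Proofs of the ancillary results

We use the following consequence of (2.2). It holds because each sum $\sum_{u\in U}p_{uv}$ is at most $p|U|$.

$(\star)$ *For every $U$, at least $\gamma(n-|U|)/2$ nodes $v\notin U$ satisfy $\sum_{u\in U}p_{uv}\ge\gamma p|U|/2$.*

### A.1 Proof of Proposition 4.1

(i) Let $A=S_0\subseteq\dots\subseteq S_j$, and put $\pi_v(S_{-1}):=0$. In both models, the event $\{U_i=S_i\text{ for all }i\le j\}$ has probability
$$\prod_{i=1}^j\ \prod_{v\in S_i\setminus S_{i-1}}\big(\pi_v(S_{i-1})-\pi_v(S_{i-2})\big)\ \prod_{v\notin S_j}\big(1-\pi_v(S_{j-1})\big).$$
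In the graph, this holds because the condition on $v$ involves only edges from $v$ to strictly earlier generations. These sets of edges are disjoint for different $v$.

(ii) Put $\lambda:=\sum_{u\in U}p_{uv}$. Realize the Bernoulli variables as the indicators that a unit Poisson process hits consecutive intervals of lengths $-\log(1-p_{uv})$. These lengths lie in $[p_{uv},p_{uv}/(1-p)]$ and are at most $2p$. Counting all the points gives $\pi_v(U)\le\psi(\lambda/(1-p))$.

For a lower bound, select the first point, and then repeatedly select the first point more than $2p$ beyond the previous one. The selected points lie in different intervals. The $r$-th is distributed as $\mathrm{Gamma}(r)+2p(r-1)$. So $\pi_v(U)\ge\psi((\lambda-2rp)_+)$.

It remains to divide by $pg$, noting that $\lambda\le1$ when $|U|\le1/p$. $\square$

### A.2 Proof of Lemma 5.1

(i) Fix $u\in W':=W\setminus B$, and let $\Gamma_i:=\sum_{l=1}^i\tilde K^l(n\mathbf 1_{\{u\}})$. Then $\Gamma_{i+1}\ge\max\{\Gamma_i,\tilde K\Gamma_i\}$. By linearity, it suffices to show that $\Gamma_{i_0}\ge c$ on $W$.

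By $(\star)$, $\Gamma_1\ge\gamma/2$ on a subset of $W'$ of size at least $\gamma n/4$. Suppose that $\Gamma_i\ge c_i$ on a set $S\subseteq W'$ with $|S|\ge\gamma n/4$.

If $|S|\ge(1-\gamma/4)n$, then (2.2) for singletons gives $\tilde K\mathbf 1_S\ge\gamma/2$ on $W$, and we are done. Otherwise, $(\star)$ gives at least $\gamma^2n/16$ nodes of $W'\setminus S$ at which $\tilde K\mathbf 1_S\ge\gamma^2/8$. We add them to $S$ and put $c_{i+1}:=c_i\gamma^2/8$. This second case occurs at most $16/\gamma^2$ times.

(ii) Let $\bar h:=\min\{h,1\}$. Since $f'\le1$ on $[0,1]$, we have $y\ge c\bar h^r-b_0\delta$. As $K1\le1$, Jensen's inequality gives $\bar h\ge c(K\bar h)^r-b_0\delta$. That is, $K\bar h\le C(\bar h+\delta)^{1/r}$.

Applying $K^i$ and Jensen's inequality again gives $K^{i+1}\bar h\le C(K^i\bar h+\delta)^{1/r}$. By (i) and (5.2),
$$c\le\sum_{i=1}^{i_0}K^i\bar h\le C(\bar h+\delta)^{r^{-i_0}}.$$
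So $\bar h+\delta$ is bounded below by a constant, which we call $3c_0$. $\square$

### A.3 Proof of Lemma 5.2

If $bf(\alpha+1)\le1$, then $y\equiv1$ is a supersolution for the constant tilt $b$. So $\beta\ge c$. If $s:=m(b)/g\le1/(pg)$, then (5.2) gives $s\ge cbs^r$, while $s\ge\gamma$. So $\beta\le C$, and $s\le C$ for $b\in[\beta/2,\beta)$.

As $b\uparrow\beta$, the least solutions therefore increase to the least solution at $\beta$. We get $m(\beta)\asymp g$ and $h_*\le C$. Lemma 5.1(ii) gives $h_*\ge c$.

Let $\varrho$ be the spectral radius of $y\mapsto\beta K(f'(h_*)y)$. If $\varrho<1$, the implicit function theorem gives a solution near $y_*$ for some $b>\beta$, contrary to the definition of $\beta$.

For $b<\beta$, let $h_b$ be the field $h_0+Ky$ of the least solution, and put $w:=h_*-h_b$. By convexity,
$$w\ge(\beta-b)Kf(h_*)+bK(f'(h_b)w)>bK(f'(h_b)w)\ge0.$$
So the map $y\mapsto bK(f'(h_b)y)$ has spectral radius less than $1$. Letting $b\uparrow\beta$, we conclude that $\varrho=1$.

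The matrix is irreducible by Lemma 5.1(i), so the Perron–Frobenius theorem gives $\varphi$. The bound $\varphi\le C$ follows from (5.1). The bound $\varphi\ge c$ follows from $\varphi\ge cK\varphi$ and Lemma 5.1(i). $\square$

### A.4 Proof of Lemma 5.3

(i) The tilt $\mathbf 1_{(\alpha,\infty)}$ has $m(b)=|A|$ and cost $O(g)$. This bounds $J^-$.

To bound $J^+$, let $b$ equal a large constant $\Lambda$ on $[0,c_0]$ and $1$ elsewhere, with $c_0$ from Lemma 5.1(ii) for $b_0=1$. Its cost is $O(g)$, and $s:=m(b)/g\ge c\Lambda$. If $s\le1/(pg)$, then (5.2) would give $s\ge cs^r$, which is false for large $\Lambda$. So $m(b)>1/p$.

For any tilt with $s=m(b)/g\le1/(pg)$, (5.2) and (5.3) with $\vartheta=-1$ give $\mathcal C(b)/g\ge cs^r-s$. This proves the remaining claims.

(ii) For $U\supseteq A$, Proposition 4.1 gives
$$\mathbb P(\mathcal G=U)\le\prod_{v\in U\setminus A}\pi_v(U)\prod_{v\notin U}(1-\pi_v(U)).$$
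Let $|U|=s\ge2|A|$. Each $\pi_v(U)$ is at most $\bar\pi:=\min\{(ps)^r,1\}$. By $(\star)$ and Proposition 4.1(ii), at least $\gamma(n-s)/2$ nodes outside $U$ satisfy $\pi_v(U)\ge\psi(\gamma ps/4)\ge c\bar\pi$.

Put $R:=n\bar\pi/s=\min\{(s/g)^{r-1},n/s\}$. For $s\le n/2$ and $R\ge1$,
$$\mathbb P(|\mathcal G|=s)\le\binom n{s-|A|}\bar\pi^{\,s-|A|}e^{-cn\bar\pi}\le(2eR\,e^{-cR})^s.$$
This is at most $e^{-s}$ once $R$ exceeds a constant $R_0\ge2$. For large $L$, that covers $Lg<s\le n/R_0$.

The sizes $n/R_0<s\le(1-\varepsilon)n$ have total probability at most
$$2^n\big(1-\psi(\gamma pn/(4R_0))\big)^{\gamma\varepsilon n/2}\le e^{-n},$$
because $pn\to\infty$. Summing proves the claim. $\square$

### A.5 Proof of Lemma 5.4

By (5.5), a tilt of cost $o(g)$ satisfies $\|Y(h)-f(h)\|_1=o(1)$, uniformly over $h$ bounded by a constant.

Let $\liminf\beta>1$. Take two tilts $b^1,b^2$ of cost $o(g)$ with $m(b^1)=O(g)$, and let $h^1$ be the field of the least solution for $b^1$. Fix $s\in(0,1)$ and put $h:=(1-s)h^1+sh_*$. By convexity,
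$$h_0+KY^2(h)\le h-s(\beta-1)Kf(h_*)+o(1)\le h.$$
So $Y^2(h)$ is a supersolution for $b^2$, and $m(b^2)\le m(b^1)+Csg+o(g)$. Apply this to the pair $(1,b)$, then to $(b,1)$, and let $s\downarrow0$.

Now let $\limsup\beta<1$, and suppose $m(b)\le1/p$. By Lemma 5.3(i), the least solution $y$ has a bounded field $h$. Convexity and (5.6) give
$$\beta\langle\varphi f(h)\rangle\ge\langle\varphi y_*\rangle+\langle\varphi(y-y_*)\rangle=\langle\varphi f(h)\rangle+o(1).$$
This is impossible, since $\langle\varphi f(h)\rangle\ge c$ by (5.2). $\square$

## Appendix B. Proof of Proposition 3.4

(i) We may assume $|U|\le n/2$. Put $\sigma_i:=|U\cap G_i|/n_i$, and start at a community with $\sigma_i\ge|U|/n$. Walk along positive entries of the limit matrix, making at least one step, and stop on first entering a community with $\sigma_j\le1/2$. The last step goes from a community of density at least $|U|/n$ to one of density at most $1/2$. It contributes at least $cpn|U|$ to the cut, which proves (2.2).

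In Theorem 3.2(iii), averaging $x$ over the non-seeds of each community leaves every $\lambda_v$ unchanged. By convexity, it does not increase the sum. This gives the formula for $J^-$.

(ii) Let $\beta,u,\varphi$ be the quantities attached to $a$, with $\langle\varphi\rangle=1$. Write $\Psi:=\Psi^a(u)$, $\Psi^\circ:=\Psi^{a^\circ}(u^\circ)$, and let $q$ be the matrix $(q_{ij})$.

By (3.4), the convex function $u'\mapsto\varphi\cdot(a+\beta\Psi^a(u')-u')$ vanishes at $u$ together with its gradient. Evaluate it at $u^\circ$, and then exchange the roles of $a$ and $a^\circ$. This gives
$$\varphi\cdot(a-a^\circ)+(\beta-\beta^\circ)\,\varphi\cdot\Psi^\circ+o(|a-a^\circ|)\ge\frac{c\,|q(u-u^\circ)|^2}{p^2g},$$
$$\varphi^\circ\cdot(a^\circ-a)+(\beta^\circ-\beta)\,\varphi^\circ\cdot\Psi+o(|a-a^\circ|)\ge0.$$
Hence $|\beta-\beta^\circ|\le C|a-a^\circ|/g$ and $q(u-u^\circ)=o(pg)$. It follows that $\Psi=\Psi^\circ+o(g)$. Also $\varphi=\varphi^\circ+o(1)$, by the continuity of the Perron vector at an irreducible matrix.

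The two inequalities now give
$$(1-\beta)\,\varphi\cdot\Psi=\varphi^\circ\cdot(a-a^\circ)+o(\sqrt g).$$
Since $\beta^\circ\Psi^\circ=u^\circ-a^\circ$, the claim follows from (3.5) and (5.13).

(iii) We have $\Psi_i^a(x_1g_1,x_2g_2)/g_i\to\mathsf f_i(x)$ locally uniformly, and $\mathsf f_i(x)\ge c$ for $x\ge(\alpha_1,\alpha_2)$. Let $\beta_\infty$ be the supremum of the $b$ for which $x=(\alpha_1,\alpha_2)+b\,\mathsf f(x)$ has a solution.

For $b<\beta_\infty$ the limit system has a strict supersolution, so $\beta\ge b$ eventually. Conversely, the rescaled solutions at $\beta$ are bounded, and their limit points solve the limit system. Hence $\beta\to\beta_\infty$.

As in A.3, at the least solution for $b\le\beta_\infty$ the Jacobian of $b\,\mathsf f$ has spectral radius at most $1$. If $b\ge1$, this gives $\partial_i\mathsf f_i\le1$ for both $i$, which says that the solution lies in $\mathcal D$. Therefore (Sub) is equivalent to $\beta_\infty>1$, and (Sup) to $\beta_\infty<1$.

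The exponent follows from Theorem 3.1, Lemma 5.3(i) and part (i), by uniform convergence on compact sets. $\square$

## Appendix C. Deviation inequalities

*Freedman's inequality* [7]. Let $(Z_i)$ be a martingale with $Z_0=0$ and increments bounded in absolute value by $\kappa$. Let $V_i$ be the sum of the first $i$ conditional variances. Then, for $s,v>0$,
$$\mathbb P(\exists i:\ |Z_i|\ge s,\ V_i\le v)\le2\exp\Big(-\frac{s^2}{2(v+\kappa s)}\Big).$$

*Kolmogorov's exponential bounds* [14, Theorem 5.2.2]. Let $S_n$ be a sum of independent centred variables, each bounded in absolute value by $\kappa_n$, with $\operatorname{Var}S_n\to1$. If $x_n\to\infty$ and $x_n\kappa_n\to0$, then $\log\mathbb P(S_n>x_n)\sim-x_n^2/2$.
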